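\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Characterization of Li-Yorke Chaos\\ for Induced Maps on the Space\\
of Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

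\begin{abstract}
We determine which continuous self-maps of compact metric spaces induce a
Li-Yorke chaotic map on the space of probability measures. The induced map has
no Li-Yorke pair if and only if the original map has none, each minimal
subsystem is a proximal extension of a group rotation, and the minimal
subsystems have only countably many eigenvalues in all. We prove analogous
characterizations for distality and for strong Li-Yorke pairs. The theorem of
Bernardes and Vermersch on the generic homeomorphism of the Cantor space is a
special case.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Consider a compact metric space $(M,d)$. We write $\cC(M)$ for the set of its
continuous self-maps and $\cM(M)$ for the set of its Borel probability
measures. The weak topology on $\cM(M)$ is compact, and it is metrized by the
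Prohorov distance
$$
d_P(\mu,\nu):= \inf\{\delta > 0 : \mu(X) \leq \nu(X^\delta) + \delta
  \text{ for every Borel set } X\},
$$
where $X^\delta$ consists of the points at distance less than $\delta$ from
$X$. Each $f \in \cC(M)$ induces a continuous affine self-map $\wt{f}$ of
$\cM(M)$, namely
$$
\wt{f}(\mu):= \mu \circ f^{-1}.
$$

The comparison of $f$ with $\wt{f}$ goes back to Bauer and Sigmund \cite{BS}.
Some forms of regular behaviour pass from $f$ to $\wt{f}$: this is so for zero
topological entropy, by Glasner and Weiss \cite{GW}, and for tameness, by
K\"ohler \cite{Koh} (see also \cite{Gla06}). Distality does not \cite{BS}.
In fact, Glasner \cite{Gla87} showed that a minimal homeomorphism whose induced
map is distal must be equicontinuous. Other properties of $\wt{f}$ are studied
in \cite{HL,LOW,LYY}.

\smallskip
For Li-Yorke chaos, Bernardes and Vermersch \cite[Theorem~1 and Corollary~5]{BV}
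proved that $\wt{f}$ has no Li-Yorke pair when $f$ is the generic homeomorphism
or the generic continuous map of the Cantor space. Their proofs rest on the
combinatorial description of these maps due to Bernardes and Darji \cite{BD}.
Shao, Zhu and Chen \cite{SZC} later gave another example in which neither $f$
nor $\wt{f}$ has a Li-Yorke pair. As far as we know, there has been no
description of the class of maps with this property, even among minimal
homeomorphisms.

\smallskip
The purpose of this paper is to give such a description, with no assumption on
the space or on the map. It involves two conditions:
\begin{description}
\item {(E)} Each minimal subsystem of $f$ is a proximal extension of its
      maximal equicontinuous factor.
\item {(C)} The minimal subsystems of $f$, taken together, have only countably
      many continuous eigenvalues.
\end{description}
Our main result (Theorem~\ref{Main}) says that, for every $f \in \cC(M)$, these
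four statements are equivalent:
\begin{description}
\item {(i)}   $\wt{f}$ has no Li-Yorke pair;
\item {(ii)}  $\wt{f}$ is not Li-Yorke chaotic;
\item {(iii)} $f$ has no Li-Yorke pair and satisfies (E) and (C);
\item {(iv)}  any two measures that are proximal for $\wt{f}$ have a coupling
      concentrated on the asymptotic pairs of $f$.
\end{description}
The minimal subsystems of the generic maps of the Cantor space are odometers,
so the two results of \cite{BV} quoted above follow at once. We also prove the
following:
\begin{itemize}
\item $\wt{f}$ is distal if and only if $f$ is distal and satisfies (E) and
      (C). This extends Glasner's theorem, in the case of a single map, from
      minimal systems to all systems.
\item $\wt{f}$ has no strong Li-Yorke pair if and only if $f$ has none and
      satisfies (E) and (C).
\item If $f$ is minimal, then $\wt{f}$ has no Li-Yorke pair if and only if $f$
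      is an asymptotic extension of its maximal equicontinuous factor.
\item If $f$ has the shadowing property, then $\wt{f}$ is Li-Yorke chaotic if
      and only if $f$ has positive topological entropy.
\item If $f$ is an interval map, then $\wt{f}$ is Li-Yorke chaotic if and only
      if $f$ is.
\end{itemize}

Two earlier ideas enter the proof that (E) and (C) are necessary. For (E) we
use the invariant pseudometrics of McMahon \cite{McM}, which we combine with a
telescoping sum and the Baire category theorem. For (C) we integrate a field of
eigenvectors against a nonatomic measure on the circle, a device familiar in
linear dynamics from the work of Flytzanis \cite{Fly} and of Bayart and Grivaux
\cite{BG}. Sufficiency is proved by a coupling argument.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

In what follows $(M,d)$ is any compact metric space, $\N = \{1,2,\ldots\}$, and
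$\T$ is the multiplicative group of complex numbers of modulus one. The unit
mass at $z$ is written $\pi_z$, and $\mu(\varphi)$ stands for
$\int \varphi\, d\mu$. We use the notation $\wt{g}(\mu) = \mu \circ g^{-1}$ for
any continuous map $g$ between compact metric spaces; if $g$ is onto, so is
$\wt{g}$. A {\em coupling} of $\mu,\nu \in \cM(M)$ is an element of
$\cM(M \times M)$ with marginals $\mu$ and $\nu$. By the compactness of
$\cM(M)$,
\begin{equation}
d_P(\mu_n,\nu_n) \to 0 \iff \mu_n(\varphi) - \nu_n(\varphi) \to 0
  \text{ for all continuous } \varphi : M \to \R. \label{weak}
\end{equation}

Let $f \in \cC(M)$. The map $z \mapsto \pi_z$ identifies $f$ with a subsystem
of $\wt{f}$. A set $X$ is {\em invariant} if $f(X) \subset X$. A
{\em minimal set} is a nonempty closed invariant set that contains no other
such set, and its elements are {\em minimal points}. The set of cluster points
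of the sequence $(f^n(x))$ is denoted by $\omega(x)$, and $x$ is
{\em recurrent} if $x \in \omega(x)$. The recurrent points form a $G_\delta$
set. For pairs of points, these notions refer to $f \times f$.

\smallskip
A pair $(x,y)$ is {\em proximal} if $\liminf_n d(f^n(x),f^n(y)) = 0$ or,
equivalently, if $\inf_n d(f^n(x),f^n(y)) = 0$. It is {\em asymptotic} if
$d(f^n(x),f^n(y)) \to 0$. The map $f$ is {\em distal} if no pair of distinct
points is proximal.

\smallskip
Let $Y$ be a minimal set. An {\em eigenfunction} of $Y$ with {\em eigenvalue}
$t \in \T$ is a continuous function $\chi : Y \to \T$ such that
$\chi(f(x)) = t\chi(x)$ for all $x \in Y$. For $x,y \in Y$, we put
$$
x \approx_Y y \iff \chi(x) = \chi(y) \text{ for every eigenfunction } \chi
  \text{ of } Y.
$$
This is a closed invariant equivalence relation, and it contains the proximal
pairs of $Y$. The quotient of $Y$ by it is the {\em maximal equicontinuous
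factor} of $Y$. Let $\Lambda(f)$ be the set of all eigenvalues of all minimal
sets of $f$. The two conditions of the Introduction then read as follows:
\begin{description}
\item {(E)} If $Y$ is a minimal set and $x \approx_Y y$, then $(x,y)$ is
      proximal.
\item {(C)} $\Lambda(f)$ is countable.
\end{description}
A single minimal set has only countably many eigenvalues, since eigenfunctions
with distinct eigenvalues are orthogonal with respect to any invariant measure.

\smallskip
We shall rely on two classical results. The first is the theorem of Halmos and
von Neumann \cite[Theorem~5.18]{Wal}.

\vspace{.1in}
\noindent {\bf Theorem A.} {\it The restriction of $f$ to a minimal set $Y$ is
equicontinuous if and only if it is conjugate to a rotation of a compact
abelian group, and if and only if the eigenfunctions of $Y$ separate the points
of $Y$.}

\vspace{.1in}
The second concerns the semigroup $\beta\N$ of ultrafilters on $\N$, whose
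operation (the extension of addition) we write by juxtaposition. It acts on $M$
by $ux:= u\text{-}\lim_n f^n(x)$. We have $(uv)x = u(vx)$, and the action
commutes with continuous equivariant maps. The facts below are due to Ellis and
Auslander; see \cite[Theorem~1.60 and Chapter~19]{HS}.

\vspace{.1in}
\noindent {\bf Theorem B.} {\it The semigroup $\beta\N$ has idempotents, and
for every $f \in \cC(M)$ and every $x \in M$:
\begin{description}
\item {\rm (a)} $x$ is recurrent if and only if $ux = x$ for some idempotent
      $u$.
\item {\rm (b)} If $u$ is an idempotent, then $ux \in \omega(x)$ and $(x,ux)$
      is proximal.
\item {\rm (c)} If $u$ is an idempotent, then there is an idempotent $v$ such
      that $uv = v$ and $vx$ is a minimal point.
\end{description}
In particular, $x$ is proximal to a minimal point.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

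\section{Strong Li-Yorke pairs}

A {\em Li-Yorke pair} is a pair that is proximal but not asymptotic. A set is
{\em scrambled} if any two distinct elements of it form a Li-Yorke pair, and a
map with an uncountable scrambled set is {\em Li-Yorke chaotic}. A pair of
distinct points that is both proximal and recurrent is called a {\em strong
Li-Yorke pair}; clearly, it is a Li-Yorke pair. See \cite{BGKM} for background.

\smallskip
In this section we show that $\wt{f}$ has a strong Li-Yorke pair as soon as (C)
or (E) fails. For induced maps, a single pair already gives chaos.

\begin{lemma}\label{Segment}
If $(\mu,\nu)$ is a Li-Yorke pair for $\wt{f}$, then the segment joining $\mu$
to $\nu$ is an uncountable scrambled set for $\wt{f}$.
\end{lemma}

\begin{proof}
Let $\mu_s:= (1-s)\mu + s\nu$ for $0 \leq s \leq 1$. Then
$$
\wt{f}^{\,n}(\mu_s) - \wt{f}^{\,n}(\mu_{s'})
  = (s - s')\big(\wt{f}^{\,n}(\nu) - \wt{f}^{\,n}(\mu)\big),
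$$
and the assertion follows from (\ref{weak}).
\end{proof}

To deal with (C), we need a standard fact from harmonic analysis.

\begin{lemma}\label{Dirichlet}
If $K \subset \T$ is compact and uncountable, then there are a nonatomic
$\rho \in \cM(K)$ and integers $n_1 < n_2 < \cdots$ such that $t^{n_k} \to 1$
uniformly on $\supp \rho$.
\end{lemma}

\begin{proof}
Take a nonempty perfect set $P \subset K$ and start with a closed arc whose
interior meets $P$. At stage $k$ we are given $2^{k-1}$ disjoint closed arcs
whose interiors meet $P$. Pick two points of $P$ in the interior of each of
them. By Dirichlet's approximation theorem, there is an arbitrarily large $n_k$
such that $|t^{n_k} - 1| < 1/k$ at these $2^k$ points. Surround the points by
disjoint closed subarcs of length less than $1/k$ on which the inequality
persists. This scheme defines a Cantor subset of $P$, and any nonatomic
probability measure on it will do.
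\end{proof}

\begin{theorem}\label{NotC}
If $f \in \cC(M)$ does not satisfy {\rm (C)}, then $\wt{f}$ has a strong
Li-Yorke pair.
\end{theorem}

\begin{proof}
Let $S$ be the set of triples $(t,m,\sigma)$, with $t \in \T$, $m \in \cM(M)$
and $\sigma$ a complex Borel measure on $M$, such that
\begin{equation}
m(\varphi \circ f) = m(\varphi), \quad
\sigma(\varphi \circ f) = t\,\sigma(\varphi) \quad \text{and} \quad
|\sigma(\varphi)| \leq m(|\varphi|) \label{triple}
\end{equation}
for all continuous complex functions $\varphi$ on $M$. With the weak$^*$
topology on measures, $S$ is compact and metrizable. Fix a countable dense set
$\Psi$ of continuous real functions on $M$, and consider the compact sets
$$
S_\psi:= \{(t,m,\sigma) \in S : \re \sigma(\psi) \geq 1\} \quad (\psi \in \Psi).
$$

Let $t \in \Lambda(f)$. Choose a minimal set $Y$, an eigenfunction $\chi$ of
$Y$ with eigenvalue $t$ and an invariant probability measure $m$ on $Y$. Put
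$\sigma(\varphi):= \int_Y \varphi \ov{\chi}\, dm$. Since
$\ov{\chi} = t\,(\ov{\chi} \circ f)$ on $Y$, the triple $(t,m,\sigma)$ belongs
to $S$. As $\sigma \neq 0$, we have $|\sigma(\psi)| \geq 1$ for some
$\psi \in \Psi$. After multiplying $\sigma$ by a constant of modulus one, we
get a triple in $S_\psi$. Thus $\Lambda(f)$ is covered by the projections to
$\T$ of the sets $S_\psi$, and we may fix $\psi$ for which this projection $K$
is uncountable.

\smallskip
Take $\rho$ and $(n_k)$ as in Lemma~\ref{Dirichlet}, and lift $\rho$ to a
measure $\hat{\rho} \in \cM(S_\psi)$. For continuous real $\varphi$, define
$$
\mu(\varphi):= \int m(\varphi)\, d\hat{\rho}(t,m,\sigma), \qquad
\nu(\varphi):= \int \big(m(\varphi) + \re \sigma(\varphi)\big)\,
  d\hat{\rho}(t,m,\sigma).
$$
Both functionals are positive, by (\ref{triple}). Moreover, $\sigma(1) = 0$
whenever $t \neq 1$, and $t \neq 1$ almost everywhere. Hence
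$\mu,\nu \in \cM(M)$. These measures are distinct, because
$\nu(\psi) \geq \mu(\psi) + 1$. By (\ref{triple}), $\wt{f}(\mu) = \mu$ and
$$
(\wt{f}^{\,n}(\nu))(\varphi) = \mu(\varphi) + \re a_n(\varphi),
\quad \text{where } \
a_n(\varphi):= \int t^n \sigma(\varphi)\, d\hat{\rho}(t,m,\sigma).
$$
Since $a_{n_k}(\varphi) \to a_0(\varphi)$, we obtain
$\wt{f}^{\,n_k}(\nu) \to \nu$. So the pair $(\mu,\nu)$ is recurrent.

\smallskip
The numbers $a_n(\varphi)$ are Fourier coefficients of a complex measure on
$\T$ which is absolutely continuous with respect to $\rho$, and hence
nonatomic. By Wiener's theorem,
$\frac{1}{N}\sum_{n=1}^N |a_n(\varphi)|^2 \to 0$. Let $(\varphi_j)$ be dense in
the unit ball of the space of continuous real functions on $M$. Then the
Ces\`aro means of the sequence $\big(\sum_j 2^{-j}|a_n(\varphi_j)|^2\big)_n$
tend to $0$, so some subsequence of it tends to $0$. Along this subsequence
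$\wt{f}^{\,n}(\nu) \to \mu$. Therefore $(\mu,\nu)$ is proximal.
\end{proof}

We now turn to (E). The next lemma is due to McMahon \cite{McM}; see \cite{Dai}
for semigroup actions. We include its short proof. For a subset $N$ of a
product, $N_w$ denotes the section $\{z : (w,z) \in N\}$.

\begin{lemma}\label{McMahon}
Let $W$ and $X$ be compact metric spaces, $F \in \cC(W)$ and $g \in \cC(X)$.
Suppose that $W$ is minimal, that $m \in \cM(X)$ is $g$-invariant, and that
$N \subset W \times X$ is closed and invariant under $F \times g$. Then
$$
w \approx_W w' \ \Longrightarrow \ m(N_w \,\triangle\, N_{w'}) = 0.
$$
\end{lemma}

\begin{proof}
If $w_i \to w$, then the indicator functions of $N_{w_i} \setminus N_w$ tend to
$0$ pointwise, because $N$ is closed. So $m(N_{w_i} \setminus N_w) \to 0$. In
particular, $w \mapsto m(N_w)$ is upper semicontinuous. From
$N_w \subset g^{-1}(N_{F(w)})$ we get $m(N_w) \leq m(N_{F(w)})$. Hence the set
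where $m(N_w)$ is largest is nonempty, closed and invariant, and so $m(N_w)$ is
constant. It follows that
$$
m(N_{w_i} \,\triangle\, N_w) = 2m(N_{w_i} \setminus N_w) \to 0
\quad \text{and} \quad m\big(N_w \,\triangle\, g^{-1}(N_{F(w)})\big) = 0.
$$
Thus $m(N_w \,\triangle\, N_{w'})$ is a continuous pseudometric on $W$ which is
preserved by $F$. On the associated metric space, $F$ induces a minimal
isometry. Its eigenfunctions separate points, by Theorem~A, and they lift to
eigenfunctions of $W$. This gives the result.
\end{proof}

\begin{theorem}\label{NotE}
If $f \in \cC(M)$ does not satisfy {\rm (E)}, then $\wt{f}$ has a strong
Li-Yorke pair.
\end{theorem}

\begin{proof}
There are a minimal set $Y$ and points $a \approx_Y b$ such that $(a,b)$ is not
proximal. Let $W$ be a minimal set of $f \times f$ contained in the orbit
closure of $(a,b)$. Then
\begin{equation}
x \neq y \quad \text{and} \quad x \approx_Y y \qquad
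  \text{for all } (x,y) \in W. \label{W}
\end{equation}
Let $F$ be the restriction of $f \times f$ to $W$, and let
$p_1,p_2 : W \to Y$ be the coordinate maps, which are onto because $Y$ is
minimal. We let $F$ act coordinatewise on the finite powers of $W$. We prove,
in four steps, that $(\wt{p}_1(\rho),\wt{p}_2(\rho))$ is a strong Li-Yorke pair
for every $\rho$ in a dense $G_\delta$ subset of $\cM(W)$.

\medskip
\noindent {\bf Step 1.} For every $w \in W$, there is $w' \in W$ such that
$w' \approx_W w$ and $p_1(w') = p_2(w)$.

\medskip
Let $(\chi_j)_{j \in \N}$ be a sequence of eigenfunctions of $W$ which is
uniformly dense in the set of all of them. Put $G:= \T^\N$ and
$\theta:= (\chi_j)_j : W \to G$. Then $\theta \circ F = \alpha\theta$ for some
$\alpha \in G$, and $\theta(w) = \theta(w')$ if and only if $w \approx_W w'$.
The set
$$
Z:= \{(p_1(w),\theta(w)) : w \in W\} \subset Y \times G
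$$
is minimal for the map $(x,g) \mapsto (f(x),\alpha g)$. So is each translate
$cZ:= \{(x,cg) : (x,g) \in Z\}$, where $c \in G$. Since two minimal sets are
equal or disjoint,
$$
H:= \{c \in G : cZ = Z\} = \{c \in G : cZ \cap Z \neq \emptyset\}
$$
is a closed subgroup of $G$, and each section $Z_x$ ($x \in Y$) is a coset of
$H$. Define $\zeta : Y \to G/H$ by $\zeta(x):= Z_x$. We have
$\zeta(p_1(w)) = \theta(w)H$, and $p_1$ is a quotient map. Hence $\zeta$ is
continuous and $\zeta(f(x)) = \alpha\zeta(x)$. The composition of $\zeta$ with
any character of $G/H$ is therefore an eigenfunction of $Y$. As characters
separate points, $x \approx_Y y$ implies $Z_x = Z_y$.

\smallskip
Now let $w = (x,y) \in W$. By (\ref{W}), $\theta(w) \in Z_x = Z_y$. This means
that there is $w' \in W$ with $p_1(w') = y$ and $\theta(w') = \theta(w)$.

\medskip
\noindent {\bf Step 2.} Fix $r \geq 2$ and let
$$
\Gamma:= \{c \in W^r : c_{j+1} \approx_W c_j \text{ and }
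  p_1(c_{j+1}) = p_2(c_j) \text{ for } 1 \leq j < r\}.
$$
This set is closed and invariant, and it is nonempty by Step~1. Let $\lambda$
be an invariant probability measure on $\Gamma$, and let $I$ be a finite set
with at least two elements. For $\gamma = (\gamma^\iota)_{\iota \in I} \in
\Gamma^I$ and $s : I \to \{1,\ldots,r\}$, write
$$
\gamma[s]:= \big(\gamma^\iota_{s(\iota)}\big)_{\iota \in I} \in W^I.
$$
We claim that if $N \subset W^I$ is closed and invariant, then for almost every
$\gamma$, with respect to the product measure $\lambda^I$,
\begin{equation}
\gamma[s] \in N \iff \gamma[s'] \in N \qquad \text{for all } s,s'. \label{swap}
\end{equation}

\medskip
It suffices to consider two functions $s,s'$ that differ at a single index
$\iota$. Write $W^I = W \times X$ with $X:= W^{I \setminus \{\iota\}}$. The
points $\gamma[s]$ and $\gamma[s']$ have the same $X$-component. This component
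is independent of $\gamma^\iota$, and its distribution is the invariant measure
$$
m:= \prod_{\kappa \neq \iota} \lambda_{s(\kappa)},
$$
where $\lambda_j$ is the $j$-th marginal of $\lambda$. For each fixed
$\gamma^\iota$, the $W$-components $w:= \gamma^\iota_{s(\iota)}$ and
$w':= \gamma^\iota_{s'(\iota)}$ satisfy $w \approx_W w'$. Hence
$m(N_w \,\triangle\, N_{w'}) = 0$ by Lemma~\ref{McMahon}, and the claim follows
from Fubini's theorem.

\medskip
\noindent {\bf Step 3.} Let $\eps > 0$ and
$V_\eps:= \{\rho \in \cM(W) : d_P(\wt{p}_1(\rho),\wt{p}_2(\rho)) < \eps\}$.
Then the open set $\bigcup_{n \geq 0} \wt{F}^{-n}(V_\eps)$ is dense in $\cM(W)$.

\medskip
Let $U \subset \cM(W)$ be nonempty and open. It contains a measure of the form
$\frac{1}{k}\sum_{i=1}^k \pi_{w_i}$. Choose $r \geq 2$ with $1/r < \eps$, take
$\Gamma$ and $\lambda$ as in Step~2, and put
$I:= \{1,\ldots,k\} \times \{1,\ldots,r\}$. The map
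$$
e : W^I \to \cM(W), \qquad e(z):= \frac{1}{kr}\sum_{\iota \in I} \pi_{z_\iota},
$$
is continuous and satisfies $e \circ F = \wt{F} \circ e$. Put $s_0(i,j):= 1$
and $s_1(i,j):= j$, and consider the open set
$$
O:= \{\gamma \in \Gamma^I : e(\gamma[s_0]) \in U \text{ and }
  e(\gamma[s_1]) \in V_\eps\}.
$$

Let us check that $\lambda^I(O) > 0$. The first coordinates of the points of
$\supp \lambda$ form a nonempty closed invariant subset of $W$, which must be
$W$ itself. So there are $c^1,\ldots,c^k \in \supp\lambda$ with $c^i_1 = w_i$.
Define $\gamma \in \supp \lambda^I$ by $\gamma^{(i,j)}:= c^i$. Then
$e(\gamma[s_0]) = \frac{1}{k}\sum_i \pi_{w_i} \in U$. For
$\rho:= e(\gamma[s_1])$, the definition of $\Gamma$ gives
$$
\wt{p}_1(\rho) - \wt{p}_2(\rho)
 = \frac{1}{kr}\sum_{i=1}^k \sum_{j=1}^r
   \big(\pi_{p_1(c^i_j)} - \pi_{p_2(c^i_j)}\big)
 = \frac{1}{kr}\sum_{i=1}^k \big(\pi_{p_1(c^i_1)} - \pi_{p_2(c^i_r)}\big).
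$$
Thus $\wt{p}_1(\rho)$ and $\wt{p}_2(\rho)$ differ by at most $1/r$ on every
Borel set, and $\rho \in V_\eps$. Hence $O$ meets $\supp\lambda^I$, as needed.

\smallskip
Let $N$ be the closure of $\bigcup_{n \geq 0} F^n(e^{-1}(U))$. By Step~2, some
$\gamma \in O$ satisfies (\ref{swap}). For this $\gamma$ we have
$\gamma[s_0] \in N$, and so $\gamma[s_1] \in N \cap e^{-1}(V_\eps)$. Since
$e^{-1}(V_\eps)$ is open, there are $z \in e^{-1}(U)$ and $n \geq 0$ with
$F^n(z) \in e^{-1}(V_\eps)$. Then $e(z) \in U \cap \wt{F}^{-n}(V_\eps)$.

\medskip
\noindent {\bf Step 4.} Conclusion.

\medskip
We exhibit three dense $G_\delta$ subsets of $\cM(W)$. The first is
$$
\bigcap_{j \geq 1} \bigcup_{n \geq 0} \wt{F}^{-n}(V_{1/j}),
$$
which is dense by Step~3 and Baire's theorem. Since
$\wt{p}_i \circ \wt{F} = \wt{f} \circ \wt{p}_i$, it consists of the measures
$\rho$ for which $(\wt{p}_1(\rho),\wt{p}_2(\rho))$ is proximal.

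\smallskip
The second is the set of recurrent points of $\wt{F}$. To see that it is dense,
take an invariant probability measure $m$ on $W$. It has full support, so the
Poincar\'e recurrence theorem, applied to $m^k$, shows that recurrent points
$(w_1,\ldots,w_k)$ are dense in $W^k$ for each $k$. The corresponding measures
$\frac{1}{k}\sum_i \pi_{w_i}$ are recurrent, and they are dense in $\cM(W)$.

\smallskip
The third is the open set of all $\rho$ with
$\wt{p}_1(\rho) \neq \wt{p}_2(\rho)$. It is dense: if $\rho$ lies outside it,
then (\ref{W}) shows that $(1-\tau)\rho + \tau\pi_w$ lies inside it for all
$w \in W$ and $0 < \tau \leq 1$.

\smallskip
If $\rho$ belongs to all three sets, then $(\wt{p}_1(\rho),\wt{p}_2(\rho))$ is
a proximal and recurrent pair of distinct measures.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Li-Yorke chaos and distality}

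We shall now show that, when $f$ has no Li-Yorke pair, the failure of (E) or
(C) is the only source of Li-Yorke pairs for $\wt{f}$. The iterates of $f$ need
not have pointwise convergent subsequences, and the following lemma serves as a
substitute.

\begin{lemma}\label{Limit}
Let $f \in \cC(M)$, and suppose that $\wt{f}^{\,n_k}(\mu) \to \eta$, where
$n_1 < n_2 < \cdots$. Let $L(x)$ be the set of cluster points of the sequence
$(f^{n_k}(x))_k$. Then there is a coupling $\lambda$ of $\mu$ and $\eta$ such
that $z \in L(x)$ for $\lambda$-almost every $(x,z)$.
\end{lemma}

\begin{proof}
Let $\lambda_k$ be the image of $\mu$ under $x \mapsto (x,f^{n_k}(x))$, and let
$\lambda$ be a cluster point of $(\lambda_k)$. It is a coupling of $\mu$ and
$\eta$. Fix $j \in \N$ and, for $l \geq j$, put
$$
\varphi_l(x,z):= \min_{j \leq k \leq l} d(f^{n_k}(x),z), \qquad
\varphi(x,z):= \inf_{k \geq j} d(f^{n_k}(x),z).
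$$
The functions $\varphi_l$ are continuous and decrease to $\varphi$, and all
these functions are $1$-Lipschitz in $z$. Hence
$$
b_l(x):= \sup_{z \in M} \big(\varphi_l(x,z) - \varphi(x,z)\big)
$$
defines a uniformly bounded sequence of Borel functions, which tends to $0$
pointwise by Dini's theorem. If $k \geq j$, then $\varphi(x,f^{n_k}(x)) = 0$,
and so $\lambda_k(\varphi_l) \leq \mu(b_l)$. By the continuity of $\varphi_l$,
$$
\lambda(\varphi) \leq \lambda(\varphi_l) \leq \mu(b_l) \to 0
  \quad \text{as } l \to \infty.
$$
Thus $\varphi = 0$ almost everywhere. As $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{Glue}
In the setting of Lemma~\ref{Limit}, suppose also that
$\wt{f}^{\,n_k}(\nu) \to \eta$. Then there is a coupling $\lambda$ of $\mu$ and
$\nu$ such that $L(x) \cap L(y) \neq \emptyset$ for $\lambda$-almost every
$(x,y)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Limit} to $\mu$ and to $\nu$, and disintegrate the two
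couplings over their common marginal $\eta$. We obtain
$\mu = \int \mu_z\, d\eta(z)$ and $\nu = \int \nu_z\, d\eta(z)$ where, for
$\eta$-almost every $z$, both $\mu_z$ and $\nu_z$ are concentrated on
$\{x : z \in L(x)\}$. Take $\lambda:= \int \mu_z \times \nu_z\, d\eta(z)$.
\end{proof}

\begin{lemma}\label{Coupling}
Let $f \in \cC(M)$ satisfy {\rm (E)} and {\rm (C)}, and let $(\mu,\nu)$ be a
proximal pair for $\wt{f}$. Suppose that $(\mu + \nu)$-almost every point is
asymptotic to a minimal point. Then there is a coupling $\lambda$ of $\mu$ and
$\nu$ such that, for $\lambda$-almost every $(x,y)$, the pair $(x,y)$ and all
pairs in $\omega(x,y)$ are proximal.
\end{lemma}

\begin{proof}
There are $n_1 < n_2 < \cdots$ such that $(\wt{f}^{\,n_k}(\mu))$ and
$(\wt{f}^{\,n_k}(\nu))$ have a common limit. By (C) and a diagonal argument,
we may assume that
$$
c(t):= \lim_{k \to \infty} t^{n_k} \in \T
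$$
exists for every $t \in \Lambda(f)$. Let $\lambda$ be given by
Lemma~\ref{Glue}. For $\lambda$-almost every $(x,y)$, there are a point
$z \in L(x) \cap L(y)$ and minimal points $x'$ and $y'$ asymptotic to $x$ and
$y$, respectively. Then $z \in L(x') \cap L(y')$, so $x'$, $y'$ and $z$ lie in
the same minimal set $Y$. If $\chi$ is an eigenfunction of $Y$ with eigenvalue
$t$, then
$$
c(t)\chi(x') = \chi(z) = c(t)\chi(y').
$$
Hence $x' \approx_Y y'$. Since the relation $\approx_Y$ is closed and
invariant, it also contains $\omega(x',y') = \omega(x,y)$. By (E), the pair
$(x',y')$ and all pairs in $\omega(x,y)$ are proximal. Finally, $(x,y)$ is
proximal because $(x',y')$ is.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let $f \in \cC(M)$. Each of the following statements implies the other three:
\begin{description}
\item {\rm (i)}   $\wt{f}$ has no Li-Yorke pair;
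\item {\rm (ii)}  $\wt{f}$ is not Li-Yorke chaotic;
\item {\rm (iii)} $f$ has no Li-Yorke pair and satisfies {\rm (E)} and
      {\rm (C)};
\item {\rm (iv)}  any two measures that are proximal for $\wt{f}$ have a
      coupling concentrated on the asymptotic pairs of $f$.
\end{description}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii): This follows from Lemma~\ref{Segment}.

\smallskip
\noindent (i) $\Rightarrow$ (iii): Being a subsystem of $\wt{f}$, the map $f$
has no Li-Yorke pair. Conditions (C) and (E) hold by Theorems~\ref{NotC}
and~\ref{NotE}.

\smallskip
\noindent (iii) $\Rightarrow$ (iv): All proximal pairs of $f$ are asymptotic.
So, by Theorem~B, every point is asymptotic to a minimal point. Hence
Lemma~\ref{Coupling} applies to any proximal pair of measures, and the coupling
it provides is concentrated on asymptotic pairs.

\smallskip
\noindent (iv) $\Rightarrow$ (i): Let $(\mu,\nu)$ be proximal and let $\lambda$
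be a coupling as in (iv). For every continuous $\varphi : M \to \R$, dominated
convergence gives
$$
(\wt{f}^{\,n}(\mu))(\varphi) - (\wt{f}^{\,n}(\nu))(\varphi)
  = \int \big(\varphi(f^n(x)) - \varphi(f^n(y))\big)\, d\lambda(x,y) \to 0.
$$
By (\ref{weak}), the pair $(\mu,\nu)$ is asymptotic.
\end{proof}

Periodic orbits and odometers are equicontinuous, and their eigenvalues are
roots of unity. Theorem~\ref{Main} therefore yields the following.

\begin{corollary}\label{Odometer}
If $f \in \cC(M)$ has no Li-Yorke pair and each of its minimal subsystems is a
periodic orbit or an odometer, then $\wt{f}$ has no Li-Yorke pair.
\end{corollary}

By \cite{BD}, the generic homeomorphism and the generic continuous map of the
Cantor space have no Li-Yorke pair, and all their $\omega$-limit sets are
copies of the universal odometer. So Corollary~\ref{Odometer} contains
\cite[Theorem~1 and Corollary~5]{BV}.

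\begin{corollary}\label{Minimal}
Let $f \in \cC(M)$ be minimal. Then $\wt{f}$ has no Li-Yorke pair if and only
if any two points with the same image in the maximal equicontinuous factor are
asymptotic.
\end{corollary}

\begin{proof}
Condition (C) is automatic, and every proximal pair satisfies $x \approx_M y$.
So statement (iii) of Theorem~\ref{Main} says precisely that $(x,y)$ is
asymptotic whenever $x \approx_M y$.
\end{proof}

For instance, the induced map of a Sturmian subshift has no Li-Yorke pair. The
Morse subshift is a homeomorphism of the Cantor space with no Li-Yorke pair
\cite{BGKM}, but its induced map is Li-Yorke chaotic. Indeed, exchanging the
two symbols sends each point to a point that has the same image in the maximal
equicontinuous factor and is not asymptotic to it.

\smallskip
Glasner \cite{Gla87} proved that a minimal homeomorphism with a distal induced
map is equicontinuous. Without minimality, the answer is as follows.

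\begin{theorem}\label{Distal}
Let $f \in \cC(M)$. Each of the following statements implies the other two:
\begin{description}
\item {\rm (i)}   $\wt{f}$ is distal;
\item {\rm (ii)}  $f$ is distal and satisfies {\rm (E)} and {\rm (C)};
\item {\rm (iii)} $M$ is a union of minimal sets, the restriction of $f$ to
      each of them is equicontinuous, and $\Lambda(f)$ is countable.
\end{description}
In particular, the induced map of a distal map is either distal or Li-Yorke
chaotic.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): The subsystem $f$ of $\wt{f}$ is distal. A distal map
has no Li-Yorke pair, so (E) and (C) hold by Theorem~\ref{Main}.

\smallskip
\noindent (ii) $\Rightarrow$ (i): By statement (iv) of Theorem~\ref{Main}, two
proximal measures have a coupling concentrated on the diagonal. Hence they are
equal.

\smallskip
\noindent (ii) $\Rightarrow$ (iii): By distality and Theorem~B, every point is
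minimal. By distality and (E), the eigenfunctions of each minimal set separate
its points. Now apply Theorem~A.

\smallskip
\noindent (iii) $\Rightarrow$ (ii): By Theorem~A, each relation $\approx_Y$ is
equality. This gives (E), and shows that distinct points of the same minimal
set are not proximal. Points of distinct minimal sets are never proximal.

\smallskip
The last assertion follows from (ii) $\Rightarrow$ (i) and Theorem~\ref{Main}.
\end{proof}

\begin{remark}\label{Independent}
None of the three requirements in statement (iii) of Theorem~\ref{Main} follows
from the other two. The orbit closure, under the shift, of the indicator
sequence of the powers of $2$ has a Li-Yorke pair, although its only minimal
set is a fixed point. Next, for $\alpha \in \T$, consider the distal
homeomorphism
$$
h_\alpha : \T^2 \to \T^2, \qquad h_\alpha(z,w):= (\alpha z, zw).
$$
The map $h_1$ rotates each circle $\{z\} \times \T$ by $z$, so it satisfies
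(E), while $\Lambda(h_1) = \T$. If $\alpha$ is not a root of unity, then
$h_\alpha$ is well known to be minimal and not equicontinuous, so it satisfies
(C) but not (E).
\end{remark}

\begin{remark}
The failure of (E) or (C) does not force the existence of an uncountable
scrambled set with a uniform separation constant. Indeed, let
$\alpha \in \T$ and $\eps > 0$, and let $S$ be a scrambled set for
$\wt{h}_\alpha$ such that
$\limsup_n d_P(\wt{h}_\alpha^{\,n}(\mu),\wt{h}_\alpha^{\,n}(\nu)) \geq \eps$
for all distinct $\mu,\nu \in S$. Since a rotation induces an isometry of
$\cM(\T)$, the elements of $S$ have a common first marginal $\rho$. Let
$\mu_z \in \cM(\T)$ be the conditional measures of $\mu \in S$ over $\rho$, and
let $d_K$ be the Kantorovich distance, which also metrizes the weak topology.
As $h_\alpha^n$ maps vertical circles isometrically onto vertical circles,
$$
d_K(\wt{h}_\alpha^{\,n}(\mu),\wt{h}_\alpha^{\,n}(\nu))
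  \leq \int d_K(\mu_z,\nu_z)\, d\rho(z) \qquad (n \geq 0).
$$
The right-hand side is a separable metric on the set of measures with first
marginal $\rho$, and $S$ is uniformly discrete for it. Hence $S$ is countable.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Recurrence}

Maps with no strong Li-Yorke pair are also called {\em semi-distal}. Such a map
may have Li-Yorke pairs, so Theorem~\ref{Main} does not decide whether $\wt{f}$
is semi-distal. To settle this, we first extend the Poincar\'e recurrence
theorem from the fixed points of $\wt{f}$ to its recurrent points.

\begin{lemma}\label{Poincare}
Let $f \in \cC(M)$. If $\mu$ is a recurrent point of $\wt{f}$, then
$\mu$-almost every point of $M$ is recurrent for $f$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Limit}, there is a coupling $\lambda$ of $\mu$ with itself such
that $z \in \omega(x)$, and hence $\omega(z) \subset \omega(x)$, for
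$\lambda$-almost every $(x,z)$. For $y \in M$, consider the bounded Borel
function
$$
\psi_y(x):= d(y,\omega(x)) = \liminf_{n \to \infty} d(y,f^n(x)).
$$
We have $\psi_y(z) \geq \psi_y(x)$ almost everywhere, and the two sides have
the same integral. So they agree almost everywhere. Letting $y$ run through a
countable dense set, we find that $\omega(z) = \omega(x)$, and therefore
$z \in \omega(z)$, for $\lambda$-almost every $(x,z)$. The second marginal of
$\lambda$ is $\mu$, which finishes the proof.
\end{proof}

\begin{theorem}\label{SemiDistal}
Let $f \in \cC(M)$. Then $\wt{f}$ has no strong Li-Yorke pair if and only if
$f$ has no strong Li-Yorke pair and satisfies {\rm (E)} and {\rm (C)}.
\end{theorem}

\begin{proof}
The conditions are necessary, by Theorems~\ref{NotC} and~\ref{NotE} and because
$f$ is a subsystem of $\wt{f}$. Suppose that they hold.

\smallskip
We first recall why every recurrent point $x$ of $f$ is then minimal. By
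Theorem~B, there are idempotents $u$ and $v$ such that $ux = x$, $uv = v$ and
$vx$ is minimal. The pair $(x,vx)$ is proximal, and it is recurrent because it
is fixed by $u$. Hence $x = vx$.

\smallskip
Now let $(\mu,\nu)$ be proximal and recurrent. We must show that $\mu = \nu$.
By Lemma~\ref{Poincare} and the previous paragraph, $(\mu+\nu)$-almost every
point is minimal. Let $\lambda$ be the coupling given by Lemma~\ref{Coupling}.
Choose an idempotent $u$ with $u\mu = \mu$ and $u\nu = \nu$, and put
$\lambda':= u\lambda$, where $\beta\N$ acts on $\cM(M \times M)$ through the
map induced by $f \times f$. Then $\lambda'$ is again a coupling of $\mu$ and
$\nu$.

\smallskip
Since $\lambda' \in \omega(\lambda)$, Lemma~\ref{Limit}, applied to
$f \times f$, gives a coupling of $\lambda$ and $\lambda'$ under which almost
every $((x,y),(x',y'))$ satisfies $(x',y') \in \omega(x,y)$. By the choice of
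$\lambda$, it follows that $\lambda'$-almost every pair is proximal. On the
other hand, $u\lambda' = \lambda'$, so $\lambda'$ is recurrent, and
$\lambda'$-almost every pair is recurrent by Lemma~\ref{Poincare}. As $f$ has
no strong Li-Yorke pair, $\lambda'$ is concentrated on the diagonal. Thus
$\mu = \nu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tameness and shadowing}

We close with some classes of maps for which the absence of Li-Yorke pairs
always passes to the induced map. A map $f \in \cC(M)$ is {\em tame} if every
sequence $(f^{n_k})$ with $n_1 < n_2 < \cdots$ has a pointwise convergent
subsequence. By Rosenthal's $\ell^1$ theorem, this agrees with the definition
in \cite{Gla06,Koh}.

\begin{theorem}\label{Tame}
If $f \in \cC(M)$ is tame and has no Li-Yorke pair, then $\wt{f}$ has no
Li-Yorke pair.
\end{theorem}

\begin{proof}
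Let $(\mu,\nu)$ be proximal. Choose $n_1 < n_2 < \cdots$ so that
$(\wt{f}^{\,n_k}(\mu))$ and $(\wt{f}^{\,n_k}(\nu))$ have a common limit and
$(f^{n_k})$ converges pointwise. Each set $L(x)$ is now a singleton, so the
coupling of Lemma~\ref{Glue} is concentrated on proximal pairs. These pairs are
asymptotic, and so statement (iv) of Theorem~\ref{Main} holds.
\end{proof}

\begin{corollary}
Let $f$ be a continuous self-map of a compact interval. Then $\wt{f}$ is
Li-Yorke chaotic if and only if $f$ is Li-Yorke chaotic.
\end{corollary}

\begin{proof}
Chaos passes from the subsystem $f$ to $\wt{f}$. Conversely, an interval map
that is not Li-Yorke chaotic has no Li-Yorke pair \cite{KS}, and its
topological sequence entropy vanishes along every sequence \cite{FS}. Maps with
the latter property are tame \cite{KL}, so Theorem~\ref{Tame} applies.
\end{proof}

A sequence $(x_n)_{n \geq 0}$ in $M$ is a {\em $\delta$-pseudotrajectory} of
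$f$ if $d(f(x_n),x_{n+1}) \leq \delta$ for all $n$. A point $x$
{\em $\eps$-shadows} it if $d(f^n(x),x_n) < \eps$ for all $n$. We say that $f$
has the {\em shadowing property} if to each $\eps > 0$ there corresponds a
$\delta > 0$ for which all $\delta$-pseudotrajectories can be $\eps$-shadowed.
The topological entropy of $f$ is denoted by $\ent(f)$.

\smallskip
The generic homeomorphism of the Cantor space has the shadowing property and
zero entropy \cite{BD}. These two properties alone imply the conclusion of
\cite[Theorem~1]{BV}, on any space. The concatenation argument in the proof is
standard; see \cite{Kaw} for its use in connection with Li-Yorke pairs of $f$.

\begin{theorem}\label{Shadowing}
Let $f \in \cC(M)$ have the shadowing property. If $\ent(f) = 0$, then $\wt{f}$
has no Li-Yorke pair. If $\ent(f) > 0$, then $\wt{f}$ is Li-Yorke chaotic.
\end{theorem}

\begin{proof}
A map with positive entropy is Li-Yorke chaotic \cite{BGKM}, which gives the
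second assertion. Assume that $\ent(f) = 0$, and consider the pseudometric
$$
D(x,y):= \limsup_{n \to \infty} d(f^n(x),f^n(y)).
$$
Fix $\eps > 0$ and let $\delta > 0$ correspond to $\eps/3$ in the definition of
shadowing. We claim that
\begin{equation}
\liminf_{n \to \infty} d(f^n(x),f^n(y)) < \delta \ \Longrightarrow \
  D(x,y) \leq \eps. \label{gap}
\end{equation}
Suppose that (\ref{gap}) fails for $(x,y)$. Then $\omega(x,y)$ contains a pair
of points at distance less than $\delta$, and we can enclose both points in an
open set $O$ of diameter less than $\delta$. There are $l < j < n$ such that
$$
f^l(x),\, f^l(y),\, f^n(x),\, f^n(y) \in O \quad \text{and} \quad
  d(f^j(x),f^j(y)) > \eps.
$$
Every infinite concatenation of the blocks $(f^i(x))_{l \leq i < n}$ and
$(f^i(y))_{l \leq i < n}$ is a $\delta$-pseudotrajectory. By shadowing these
sequences we obtain, for each $k$, a set of $2^k$ points any two of which are
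more than $\eps/3$ apart at some time less than $k(n-l)$. Hence
$\ent(f) \geq (\log 2)/(n-l)$, a contradiction.

\smallskip
Since $\eps$ is arbitrary, (\ref{gap}) shows that $f$ has no Li-Yorke pair.
Next, cover $M$ by $q$ sets of diameter at most $\delta/2$. Among any $q+1$
points there are two whose $n$-th iterates lie in a common member of the cover
for infinitely many $n$. By (\ref{gap}), their $D$-distance is at most $\eps$.
Thus $(M,D)$ is totally bounded, and so it has a countable dense subset $A$.
Given $n_1 < n_2 < \cdots$, pass to a subsequence along which $(f^{n_k}(a))$
converges for every $a \in A$. By the $D$-density of $A$, the sequence
$(f^{n_k}(x))$ is then Cauchy for every $x \in M$. So $f$ is tame, and
Theorem~\ref{Tame} applies.
\end{proof}

\begin{remark}
Tameness is not necessary for $\wt{f}$ to have no Li-Yorke pair. Let $\Z_2$ be
the group of dyadic integers and $v$ the dyadic valuation. Let $M$ be the
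compact set of all
$(c,z,x) \in \{0,1\}^{\N \cup \{0\}} \times \Z_2 \times \{0,1\}^{\Z}$ such
that
$$
x_n = c_{v(z+n)} \quad \text{whenever } z + n \neq 0,
$$
and let $h(c,z,x):= (c,z+1,(x_{n+1})_n)$. Two proximal points have the same
$(c,z)$. Two points with the same $(c,z)$ differ in at most one coordinate
$x_n$, so they are asymptotic. Hence $h$ has no Li-Yorke pair. On a minimal
set, $c$ is constant and the eigenfunctions are exactly those lifted from the
odometer $z \mapsto z+1$. Thus (E) and (C) hold, and $\wt{h}$ has no Li-Yorke
pair. However, $x_{2^k} = c_k$ at every point of the form $(c,0,x)$. As $c$ is
arbitrary, no subsequence of $(h^{2^k})$ converges pointwise.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
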